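\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\last}{\mathrm{last}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ot}{\tilde O}
\newcommand{\Vr}{V^{\mathrm r}}
\newcommand{\Fr}{F^{\mathrm r}}
\newcommand{\Reduce}{\textsc{Reduce}}
\newcommand{\Suffix}{\textsc{Suffix}}

\title{A Square-Root Gap for Visibly Pushdown Languages\\ over Streams and Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which visibly pushdown languages have randomized one-pass algorithms that use sublinear space. Our main result is a gap theorem: the randomized streaming space complexity of every visibly pushdown language is either $\Ot(\sqrt n)$ or linear. The same gap holds for sliding windows of variable size and of fixed size. In each model we characterize the linear case by explicit obstructions, whose presence is decidable. By the known lower bound for Dyck languages, the exponent $1/2$ is optimal. The proof rests on a second dichotomy: the randomized one-way communication complexity of every length-preserving synchronous relation is either polylogarithmic or linear.
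\end{abstract}

\section{Introduction}

\paragraph{Streams and sliding windows.}
A streaming algorithm for a language $L$ sees a word once, from left to right, and must then say whether it lies in $L$. A sliding window algorithm must answer the same question about a suffix of the stream, the \emph{window}. In the \emph{fixed-size} model the window always has length $n$ \cite{DGIM02}. In the \emph{variable-size} model symbols arrive and expire independently \cite{AM04w}. In all three settings $O(n)$ bits suffice to store the relevant input. The first question about a language is whether one can do better.

\paragraph{Regular languages.}
For regular languages this is well understood. Streaming needs only constant space. Over sliding windows the deterministic complexity is constant, logarithmic or linear. Randomization adds one class, $\log\log n$, in the fixed-size model, but it never helps a regular language of linear complexity \cite{GHKLM18,GHLMS25}.

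\paragraph{Context-free languages.}
Beyond the regular languages, randomization matters much more. The Dyck language with two kinds of brackets needs linear space deterministically. Magniez, Mathieu and Nayak \cite{MMN14} recognize it by a randomized streaming algorithm with $\Ot(\sqrt n)$ bits, and $\Omega(\sqrt n)$ bits are necessary \cite{MMN14,CCKM13,JN14}. Their stated goal was to understand how streaming complexity relates to the complexity of formal languages.

Later work found sublinear algorithms for particular families: deterministic linear languages and restricted LL$(k)$ languages \cite{BLRV13}, Dyck words with few errors \cite{KLS11}, and valid XML encodings of binary trees \cite{KM13}. Very similar languages need linear space \cite{BLRV13,KM13}. Over sliding windows, context-free languages already have infinitely many deterministic space classes \cite{GJL18}.

\paragraph{Visibly pushdown languages.}
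The natural class for a general theory is that of \emph{visibly pushdown languages} (VPLs) \cite{AM04}, where the input letter decides whether the automaton pushes or pops. It contains the Dyck languages and the XML encodings of all regular tree languages. Ganardi \cite{Gan19} proved that their deterministic complexity in the variable-size model is constant, logarithmic or linear. He asked which language classes have a simple hierarchy of space classes, and how these classes can be described. For randomized algorithms there is a streaming property tester for all VPLs \cite{FMRS16}. For exact recognition, to our knowledge, neither a criterion for sublinear space nor a gap below linear space was known, even without windows.

We prove the following for every VPL and for algorithms with two-sided error.
\begin{itemize}
\item The streaming complexity is either $\Ot(\sqrt n)$ or $\Theta(n)$ (Theorem~\ref{thm:stream}). Thus, up to logarithmic factors, the Dyck language is a hardest VPL among those with any sublinear algorithm.
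\item Either both sliding window models admit algorithms with $\Ot(\sqrt n)$ bits, or both need linear space (Theorem~\ref{thm:window}). In the fixed-size model, ``linear'' means, as usual, linear for infinitely many $n$.
\item In each model the linear case is described by explicit obstructions and can be decided from an automaton (Proposition~\ref{prop:decide}).
\end{itemize}
In particular, one can decide whether XML documents can be checked against a given regular schema, well-formedness included, in one pass and sublinear space. The main technical result is a dichotomy for one-way communication (Theorem~\ref{thm:comm}). We do not classify the complexities below $\sqrt n$, and we count only space, not time.

Several ingredients come from earlier work. Reading the input in blocks and keeping a stack of summaries is the scheme of \cite{MMN14}. That algorithm relies on a linear hash function that is updated after each pop. Our summaries cannot be updated, so we keep them at several resolutions and drop the fine ones as they age, in the spirit of exponential histograms \cite{DGIM02}. Our protocol combines Simon's factorization forests \cite{Sim90} with the top-down use of fingerprints and erasure codes in file synchronization \cite{IMS05}. Tesson and Th\'erien \cite{TT05} classified the communication complexity of regular languages in a different setting, where the players hold alternating, possibly empty, letters.

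\section{Preliminaries}

We write $\last_\ell(w)$ for the suffix of $w$ of length $\ell\le|w|$. We let $\polylog(n)=(\log n)^{O(1)}$ and $\Ot(f)=f\cdot\polylog(n)$. Hidden constants, including this exponent, may depend on the language or morphism under consideration.

\paragraph{Finite semigroups.}
By Ramsey's theorem, each finite semigroup $E$ has a \emph{Ramsey constant} $K$: every sequence of $K$ elements has a non-empty contiguous subsequence whose product is idempotent. If $EE=E$, then every $s\in E$ is a product of $K+2$ elements, and hence
\begin{equation}\label{eq:split}
s=s_1fs_2\quad\text{for some } s_1,f,s_2\in E \text{ with } f \text{ idempotent.}
\end{equation}

\begin{theorem}[Simon \cite{Sim90}]\label{thm:simon}
Let $\rho$ be a morphism from $A^+$ to a finite semigroup. Put $X_0=A$ and
\[
X_{h+1}=X_h\cup X_hX_h\cup\bigcup_{E \text{ idempotent}}\bigl(X_h\cap\rho^{-1}(E)\bigr)^+ .
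\]
Then $X_h=A^+$ for some $h$.
\end{theorem}

\paragraph{One-way protocols.}
Alice and Bob each hold an input and share a random string. Alice sends one message. Bob must output the value of a given function, with error probability at most $1/3$ on each pair of inputs. We call the function \emph{easy} if, when Alice's input has length at most $n$, the message and the random string need only $\polylog(n)$ bits. Bob's input may have any length. By majority vote, the error for an easy function can be made smaller than any inverse polynomial in $n$.

We use two standard tools. A random \emph{fingerprint} maps strings of length $O(n)$ to $O(\log n)$ bits, uses $O(\log n)$ random bits, and separates two given strings except with any prescribed inverse polynomial probability \cite{KR87}. For $s_1,\dots,s_N\in\mathbb F_{2^r}$ with $N<2^r$, fix distinct non-zero $\omega_1,\dots,\omega_N\in\mathbb F_{2^r}$. The $k$ \emph{check symbols} $\sum_i s_i\omega_i^j$, for $0\le j<k$, determine any $k$ or fewer of the $s_i$ once their positions and all other $s_i$ are known. This follows by solving a Vandermonde system.

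In the \emph{augmented index} problem Alice holds bits $b_1,\dots,b_k$. Bob holds $i$ and $b_{i+1},\dots,b_k$, and must output $b_i$. We use the same name for the mirrored version, where he holds $b_1,\dots,b_{i-1}$. Alice must send $\Omega(k)$ bits, however long the random string is \cite{MNSW98,BJKK04}.

\paragraph{Growth.}
The \emph{growth} of a language counts its words of length at most $n$. For a context-free language it is either polynomial or $2^{\Omega(n)}$, and one can decide which \cite{Gin66,GKRS10}. The exponential bound holds for all large $n$, since it comes from two non-commuting pumps at one nonterminal.

We also need the Sauer--Shelah lemma \cite{Sau72} in the following form. If $N\le n$ and a subset of $\{0,1\}^N$ has $2^{\Omega(n)}$ elements, then there are $\Omega(n)$ coordinates on which its elements take all possible combinations of values.

\section{Visibly pushdown languages}

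The alphabet $\Sigma$ is divided into calls $\Sigma_c\ne\emptyset$, returns $\Sigma_r\neq\emptyset$ and internal letters. A \emph{visibly pushdown automaton} (VPA) pushes one symbol on a call. On a return it pops and reads one symbol, or finds the stack empty. It has no other access to the stack, and it accepts by final state. VPAs can be made deterministic, and their equivalence is decidable. Their languages, the VPLs, are context-free and effectively closed under Boolean operations and taking suffixes \cite{AM04,AM09}.

Calls and returns in a word are matched like brackets. A word is \emph{descending} if it has no unmatched call, \emph{ascending} if it has no unmatched return, and \emph{well-matched} if it is both. Let $D$ and $W$ be the sets of descending and well-matched words. A \emph{frame} is a word in $\Sigma_cW$, and $U=(\Sigma_cW)^+$. Cutting in front of each unmatched call writes any word uniquely as a descending word followed by frames.

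\paragraph{Types.}
Fix a VPL $L$. Write $v\sim v'$ if $v\delta\in L\Leftrightarrow v'\delta\in L$ for all $\delta$. Write $v\simeq v'$ if $\gamma v\in L\Leftrightarrow\gamma v'\in L$ for all $\gamma$. A descending word leaves the stack empty, so $\sim$ has finite index on $D$.

For ascending words let $z\equiv z'$ if one of the following holds:
\begin{itemize}
\item both are well-matched, and $\gamma z\delta\in L\Leftrightarrow\gamma z'\delta\in L$ for all $\gamma,\delta$;
\item neither is well-matched, and $z\simeq z'$.
\end{itemize}
An ascending word never reads older stack symbols, so it induces a map on the states of a deterministic VPA. This map and membership in $W$ determine the $\equiv$-class. Hence $\equiv$ has finite index. Fix a set $T\ni\eps$ of representatives. The representative $\overline z\in T$ of $z$ is its \emph{type}.

\paragraph{The matching morphism.}
We describe how a sequence of frames interacts with the input that follows it. The construction is a variant of the syntactic algebra of a VPL \cite{CKL18}. Consider the finite sets
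\[
A=\Sigma_c\,(T\cap W),\qquad B=(T\cap W)\,\Sigma_r\ \cup\ T
\]
as alphabets. Let $M$ be the monoid of maps $T\to T$, with $(fg)(q)=f(g(q))$. The \emph{matching morphism} $\eta_L\colon(A\times B)^*\to M$ is given by
\[
\eta_L(a,b)(q)=\begin{cases}\overline{aqb}&\text{if }q\in W,\\ \overline{aq}&\text{otherwise.}\end{cases}
\]
We write words over $A\times B$ as pairs $(x,y)$ with $|x|=|y|$. A word $u=c_1w_1\cdots c_kw_k\in U$ with $k$ frames determines $\hat u=(c_1\overline{w_1})\cdots(c_k\overline{w_k})\in A^k$. We abbreviate $\eta_L(\hat u,y)$ to $\eta_L(u,y)$. Conversely, each $x\in A^+$ can be spelled out as a word of $U$.

For $q\in T$ and $y=b_1\cdots b_k\in B^+$ we define a word $\langle q,y\rangle\in\Sigma^*$. If $q\notin W$, it is $q$. Otherwise it is $q\,b_kb_{k-1}\cdots b_i$, where $i$ is the largest index with $b_i\in T$, and $i=1$ if there is none.

\begin{lemma}\label{lem:basic}
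Let $u\in U$ have $k$ frames.
\begin{enumerate}
\item[(a)] For $q\in T$ and $y\in B^k$, the word $u\langle q,y\rangle$ is ascending and has type $\eta_L(u,y)(q)$. Whether it is well-matched depends only on $q$ and $y$.
\item[(b)] For each $\beta\in\Sigma^*$ there are $y\in B^k$ and $\beta'\in\Sigma^*$, depending only on $k$ and $\beta$, such that
\[
\red(u,\beta):=\eta_L(u,y)(\eps)\,\beta'
\]
has the following form. If $\beta$ has at least $k$ unmatched returns, it arises from $u\beta$ by replacing a well-matched prefix by its type. Otherwise $\beta'=\eps$ and it is the type of $u\beta$. In both cases $\red(u,\beta)\simeq u\beta$.
\item[(c)] For $q\in T$, $y_2\in B^+$ and $y_3\in B^*$ there is a number $c\ge0$ such that $|\langle q,y_1y_2^{j+1}y_3\rangle|=|\langle q,y_1y_2^{j}y_3\rangle|+c$ for all $y_1\in B^*$ and $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the frames from the last to the first. Starting from $q\in W$, the word stays well-matched until a letter of $T$ is used. From then on only frames are prepended. All these operations respect $\equiv$.

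For (b), in the first case write $\beta=v_kr_k\cdots v_1r_1\beta'$ with $v_j\in W$ and $r_j\in\Sigma_r$, and let $b_j=\overline{v_j}r_j$. In the second case write $\beta=v_kr_k\cdots v_{i+1}r_{i+1}z$ with $1\le i\le k$ and $z$ ascending. Define $b_j$ as before for $j>i$, let $b_i=\overline z$, and let $b_j=\eps\in T$ for $j<i$. Now use (a).

For (c), if $q\notin W$ or $y_2y_3$ contains a letter of $T$, then $c=0$. Otherwise $c$ is the length of $y_2$ spelled out over $\Sigma$.
\end{proof}

\section{Randomized algorithms and main results}

A randomized algorithm is a probabilistic automaton whose state determines its output. Its space is the logarithm of the number of states. For each admissible input, the output after that input must be correct with probability at least $2/3$. This is the error criterion of \cite{GHLMS25}. We consider the least space needed for three tasks.
\begin{itemize}
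\item $R_L(n)$: decide whether a stream of length at most $n$ lies in $L$.
\item $\Vr_L(n)$: process a sequence of operations, each of which appends a letter to the window or deletes its oldest letter, and decide whether the window lies in $L$. The window starts empty and never grows beyond length $n$.
\item $\Fr_L(n)$: decide whether the last $n$ letters of a stream form a word in $L$. Short streams are padded on the left with a fixed letter.
\end{itemize}
Both $R_L(n)$ and $\Fr_L(n)$ are at most $\Vr_L(n)$, which is $O(n)$. Our lower bounds allow the algorithm to know $n$. Our streaming and variable-size algorithms do not need to know it. Finally, let $C_L(n)$ be the one-way communication complexity of deciding $\alpha\beta\in L$, where Alice holds $\alpha$, Bob holds $\beta$, and $|\alpha\beta|\le n$.

\paragraph{Index patterns.}
Let $\eta\colon(A\times B)^*\to M$ be any morphism into a finite monoid. An \emph{index pattern} for $\eta$ consists of words $x_0,x_1\in A^+$ and $y,y_0,y_1,z\in B^+$, all of the same length, and idempotents $e,f$ such that
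\[
\eta(x_0,y)=\eta(x_1,y)=e,\qquad \eta(x_0,y_0)=\eta(x_1,y_1)=f,
\]
and
\[
e\,\eta(x_0,z)\,f\ne e\,\eta(x_1,z)\,f\qquad\text{or}\qquad f\,\eta(x_0,z)\,e\ne f\,\eta(x_1,z)\,e.
\]
Informally, $y$ skips an unknown bit, $y_b$ skips a bit known to be $b$, and $z$ reads a bit.

\begin{theorem}[Gap for streams]\label{thm:stream}
Let $L$ be a VPL. If $\eta_L$ has no index pattern, then $C_L(n)\le\polylog(n)$ and $R_L(n)=\Ot(\sqrt n)$. Otherwise both are $\Theta(n)$.
\end{theorem}

\paragraph{Obstructions for windows.}
Windows have two further obstructions. The first comes from \cite{Gan19}. For $d\in D$, let $\sigma(d)$ list the $\sim$-classes of the non-empty suffixes of $d$, longest first. This is a word of length $|d|$ over a finite alphabet. The language $S_L=\sigma(D)$ is context-free, by an effective construction \cite[Section~5]{Gan19}, where it is called $S_0$.

The second adapts the critical tuples of \cite{GHKLM18}. For $\eta$ as above define
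\[
\rho(x)=\{\eta(x,y)\mid y\in B^{|x|}\}.
\]
This is a morphism from $A^+$ to the finite semigroup of subsets of $M$. For $\eta=\eta_L$ and $u\in U$, put $\rho(u)=\rho(\hat u)$. A \emph{critical tuple} for $L$ consists of $u_0,u_1,x\in U$ and $\ell\le\min(|u_0|,|u_1|)$ such that $\rho(u_0)=\rho(u_1)=\rho(x)$ is idempotent and
\[
\last_\ell(u_0)\,x\not\sim\last_\ell(u_1)\,x .
\]

\begin{theorem}[Gap for sliding windows]\label{thm:window}
Let $L$ be a VPL. Suppose that $\eta_L$ has no index pattern, $L$ has no critical tuple, and $S_L$ has polynomial growth. Then $\Vr_L(n)$ and $\Fr_L(n)$ are $\Ot(\sqrt n)$. In all other cases $\Vr_L(n)=\Theta(n)$ and $\Fr_L(n)\in O(n)\setminus o(n)$.
\end{theorem}

\begin{proposition}\label{prop:decide}
Given a VPA for $L$, one can decide which case holds in Theorem~\ref{thm:stream} and in Theorem~\ref{thm:window}.
\end{proposition}

Proposition~\ref{prop:decide} is proved in Appendix~\ref{app:decide}.

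\begin{example}
The Dyck language $K$ with two kinds of brackets has $\Omega(\sqrt n)\le R_K(n)\le\Ot(\sqrt n)$ \cite{MMN14,CCKM13,JN14}. Let $L=\#K$ for a new internal letter $\#$. Restarting the algorithm for $K$ at each $\#$ gives $\Vr_L(n)=\Ot(\sqrt n)$. The lower bound carries over to $\Vr_L(n)$, and to $\Fr_L(n)$ for odd $n$. So the exponent $1/2$ is optimal in all three models.
\end{example}

\paragraph{Dichotomy for synchronous relations.}
Both gap theorems rest on the following result, whose upper bound is proved in Section~\ref{sec:dichotomy}.

\begin{theorem}\label{thm:comm}
Let $\eta\colon(A\times B)^*\to M$ be a morphism into a finite monoid. Alice holds $x\in A^n$, Bob holds $y\in B^n$, and he must output $\eta(x,y)$. If $\eta$ has no index pattern, this problem is easy. Otherwise Alice must send $\Omega(n)$ bits.
\end{theorem}

A length-preserving synchronous relation is a regular language over $A\times B$. The value of its syntactic morphism determines membership, and is in turn determined by membership in a fixed finite set of contexts. So the dichotomy also holds for all such relations.

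The lower bound in Theorem~\ref{thm:comm} follows from the next proposition with $j=1$. Larger values of $j$ will serve as padding for fixed-size windows.

\begin{proposition}\label{prop:pattern}
Given an index pattern, there are $m_0\ne m_1$ in $M$ and $w\in B^+$ with the following property. For one of the two versions of augmented index, Bob can compute from his input a word $y_*$ such that
\[
\eta(x_0\,x_{b_1}\cdots x_{b_k}\,x_0^j,\ y_*w^j)=m_{b_i}\qquad\text{for all }j\ge1 .
\]
\end{proposition}

\begin{proof}
If the elements $m_b=e\,\eta(x_b,z)f$ differ, take $y_*=y^i\,z\,y_{b_{i+1}}\cdots y_{b_k}$ and $w=y_0$. Otherwise let $m_b=f\eta(x_b,z)\,e$, and take $y_*=y_0\,y_{b_1}\cdots y_{b_{i-1}}\,z\,y^{k-i}$ and $w=y$.
\end{proof}

\section{Reduction to a communication problem}

In this section we derive Theorems~\ref{thm:stream} and~\ref{thm:window} from Theorem~\ref{thm:comm}. We write $\eta$ for $\eta_L$.

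\paragraph{Lower bounds.}
An \emph{index reduction} for $L$ consists of a constant $c\ge1$ and, for each $k$, a translation of augmented index on $k$ bits of the following kind. Alice computes a word $\alpha$ of length $O(k)$. From his input and $|\alpha|$, Bob computes a number $\ell\le|\alpha|$ and words $\beta_1,\beta_2,\dots$ with $|\beta_1|=O(k)$ and $|\beta_{j+1}|=|\beta_j|+c$. For every $j$, knowing whether $\last_\ell(\alpha)\beta_j\in L$ tells him $b_i$.

\begin{lemma}\label{lem:lower}
If $L$ has an index reduction, then $\Vr_L(n)=\Omega(n)$ and $\sum_{n\le n'<n+c}\Fr_L(n')=\Omega(n)$. If moreover $\ell=|\alpha|$ always holds, then $R_L(n)$ and $C_L(n)$ are $\Omega(n)$.
\end{lemma}

\begin{proof}
Choose $k=\Omega(n)$ such that always $|\alpha\beta_1|\le n$. Alice sends $|\alpha|$ and the state of the algorithm after reading $\alpha$. In the variable-size model, Bob deletes $|\alpha|-\ell$ letters and appends $\beta_1$. This solves augmented index with $\Vr_L(n)+O(\log n)$ bits. If $\ell=|\alpha|$, no deletion is needed, so the argument applies to $R_L$ and $C_L$.

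In the fixed-size model, Alice sends the states of the $c$ algorithms for the sizes $n,\dots,n+c-1$. Bob chooses $j$ with $n\le\ell+|\beta_j|<n+c$ and feeds $\beta_j$ to the algorithm for size $\ell+|\beta_j|$. Its window is then $\last_\ell(\alpha)\beta_j$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\eta$ has an index pattern, then $L$ has an index reduction with $\ell=|\alpha|$. If $L$ has a critical tuple, then $L$ has an index reduction.
\end{proposition}

\begin{proof}
Given a pattern, apply Proposition~\ref{prop:pattern} and choose $q\in T$ with $m_0(q)\ne m_1(q)$. Bob's word $y_*w^j$ does not depend on $b_i$. So by Lemma~\ref{lem:basic}(a), either both of these types are well-matched or neither is. Hence there are $\gamma,\delta$ such that exactly one of the words $\gamma\,m_b(q)\,\delta$ lies in $L$, where $\delta=\eps$ if the types are not well-matched. Take
\[
\alpha=\gamma\,x_0\,x_{b_1}\cdots x_{b_k},\qquad \beta_j=x_0^j\,\langle q,y_*w^j\rangle\,\delta .
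\]
By Lemma~\ref{lem:basic}(a), $\alpha\beta_j\in L$ if and only if $\gamma\,m_{b_i}(q)\,\delta\in L$. Lemma~\ref{lem:basic}(c) gives the condition on lengths.

Now let $(u_0,u_1,x,\ell_0)$ be a critical tuple and $E=\rho(x)$. Choose $\beta$ such that exactly one of the words $\last_{\ell_0}(u_b)\,x\beta$ lies in $L$. By Lemma~\ref{lem:basic}(b), $x\beta\simeq m(\eps)\beta'$ for some $m\in E$, where $m(\eps)\in W$ or $\beta'=\eps$. Write $m=s_1fs_2$ as in \eqref{eq:split}. Fix $y_2,y_3$ with $\eta(u_0,y_2)=f$ and $\eta(u_0,y_3)=s_2$.

Alice takes $\alpha=u_{b_1}\cdots u_{b_k}$. Bob knows $u=u_{b_{i+1}}\cdots u_{b_k}$. Since $\rho(uu_0)=E$, he can find $y_1$ with $\eta(uu_0,y_1)=s_1$. He takes
\[
\ell=\ell_0+|u|,\qquad \beta_j=u_0^{j+2}\,\langle\eps,y_1y_2^jy_3\rangle\,\beta' .
\]
We have $\eta(uu_0^{j+2},y_1y_2^jy_3)=m$, so Lemma~\ref{lem:basic}(a) gives $u\beta_j\simeq m(\eps)\beta'\simeq x\beta$. Thus $\last_\ell(\alpha)\beta_j\in L$ if and only if $\last_{\ell_0}(u_{b_i})\,x\beta\in L$. The lengths are again covered by Lemma~\ref{lem:basic}(c).
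\end{proof}

\begin{proposition}\label{prop:growth}
If $S_L$ has exponential growth, then $L$ has an index reduction.
\end{proposition}

The proof is in Appendix~\ref{app:growth}.

\paragraph{Two communication problems.}
The upper bounds use two problems in which Alice holds $u\in U$ and Bob holds $\beta\in\Sigma^*$.
\begin{itemize}
\item In \Reduce, Bob must output $\red(u,\beta)$.
\item In \Suffix, he also holds $\ell\le|u|$ and must decide whether $\last_\ell(u)\beta\in L$.
\end{itemize}

\begin{proposition}\label{prop:protocols}
If $\eta$ has no index pattern, then \Reduce{} is easy. If in addition $L$ has no critical tuple and $S_L$ has polynomial growth, then \Suffix{} is easy.
\end{proposition}

\begin{proof}
For \Reduce, Alice sends her number of frames and the message from Theorem~\ref{thm:comm} for $\hat u$. Bob applies Lemma~\ref{lem:basic}(b).

For \Suffix, apply Theorem~\ref{thm:simon} to $\rho$. We show by induction on $h$ that the problem is easy for inputs with $\hat u\in X_h$.

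If $h=0$, then $u=cw$ is one frame. Alice sends the \Reduce{} message for $u$, which settles the case $\ell=|u|$. She also sends $\sigma(w)$, which settles all other cases. By polynomial growth, $\sigma(w)$ takes $O(\log n)$ bits.

In the inductive step Alice says which case of the definition of $X_{h+1}$ applies. Suppose $u=u_1u_2$ with $\hat u_1,\hat u_2\in X_h$. She sends $|u_2|$, the \Suffix{} messages for $u_1$ and $u_2$, and the \Reduce{} message for $u_2$. If $\ell\le|u_2|$, Bob uses the \Suffix{} message for $u_2$. Otherwise he uses the one for $u_1$, with the inputs $\ell-|u_2|$ and $\red(u_2,\beta)$.

Finally suppose $u=u_1\cdots u_k$, where all $\hat u_i$ lie in $X_h$ and have the same idempotent image $E$. Alice sends $E$, $|u_k|$ and both messages for $u_k$. If $\ell\le|u_k|$, Bob is done. Otherwise let $\ell'=\ell-|u_k|$. Bob picks any $u'\in U$ with $\rho(u')=E$ and $|u'|\ge\ell'$. Since there is no critical tuple,
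\[
\last_\ell(u)=\last_{\ell'}(u_1\cdots u_{k-1})\,u_k\ \sim\ \last_{\ell'}(u')\,u_k .
\]
So he tests whether $\last_{\ell'}(u')\,\red(u_k,\beta)\in L$.
\end{proof}

\paragraph{From protocols to streaming algorithms.}
A message for a sequence of frames cannot be updated when only some of these frames have been popped. The returns that pop them must be stored until the whole sequence is matched. Short sequences give too many messages, and long ones give too many stored returns. We balance the two costs by letting the length of the sequences grow with their age.

\begin{proposition}\label{prop:algorithm}
\begin{enumerate}
\item[(a)] If \Reduce{} is easy, then $R_L(n)=\Ot(\sqrt n)$.
\item[(b)] Suppose also that \Suffix{} is easy and $S_L$ has polynomial growth. Then there is an algorithm that reads a word $w$ of length $n$ in space $\Ot(\sqrt n)$, such that for each $\ell\le n$ its final state tells whether $\last_\ell(w)\in L$, with error at most $1/3$.
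\end{enumerate}
\end{proposition}

\begin{proof}
We first describe the algorithm for (a), assuming that no protocol errs.

\emph{Segments.} The input is cut into \emph{blocks}, where block $t$ has $t$ letters. There are $m=O(\sqrt n)$ blocks, each of length at most $m$. A block is buffered and then processed as a whole. The \emph{frames of a block} are those in its factorization into a descending word and frames.

We maintain a factorization $d\,s_1\cdots s_k$ of the processed input, with $d\in D$. Each \emph{segment} $s_i$ belongs to a block $t$, and these block numbers increase strictly with $i$. A segment has the form
\[
a_1\cdots a_p\,v ,
\]
where $a_1,\dots,a_p$ are the first $p$ frames of block $t$, and the \emph{tail} $v\in D$ has $g<p$ unmatched returns. Write $v=w_0r_1w_1\cdots r_gw_g$ with $w_j\in W$ and $r_j\in\Sigma_r$. The \emph{trace} of $v$ is $\tilde v=\overline{w_0}\,r_1\overline{w_1}\cdots r_g\overline{w_g}$. It has length $O(g+1)$ and can replace $v$ in any context. We store the $\sim$-class of $d$, and for each segment $t$, $p$ and $\tilde v$.

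\emph{Pieces.} A \emph{piece of size $2^j$} of a segment is a factor $a_{i2^j+1}\cdots a_{(i+1)2^j}$ with $(i+1)2^j\le p$. The \emph{maximal} pieces partition $a_1\cdots a_p$ according to the binary expansion of $p$. The \emph{sketch} of a piece consists of its length and Alice's \Reduce{} message for it. Here we use the protocol for inputs of length at most $t$, with error $1/(Ct^4)$ for a large constant $C$. Its random string is drawn when block $t$ begins and is kept with the segment.

While block $\tau$ is processed, the \emph{age} of a segment of block $t$ is $\tau-t+1$. We maintain two invariants for each segment.
\begin{enumerate}
\item[(I1)] We store the sketches of exactly those pieces that are maximal or whose size is at least the age.
\item[(I2)] Every stored piece that ends with $a_p$ has size greater than $g$.
\end{enumerate}

\emph{Processing a block.} First discard the sketches that (I1) no longer requires. Write the block as $d'u'$ with $d'\in D$ and $u'\in U\cup\{\eps\}$. Split $d'$ into well-matched words and returns. Append these one at a time to the last tail, or to $d$ if there is no segment.

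A return increases $g$ by one, so afterwards $g\le p$. As long as some stored piece $u$ ends with $a_p$ and has size at most $g$, we \emph{absorb} it. This means that the tail becomes $uv$, and both $p$ and $g$ decrease by the size of $u$. The new tail is descending, and its trace is obtained from $\red(u,\tilde v)$ by Lemma~\ref{lem:basic}(b).

Invariant (I1) is then restored by discarding sketches. Indeed, if $u$ was maximal, then the new maximal pieces were maximal before. Otherwise the size $2^j$ of $u$ is at least the age. As $2^j$ divides the new value of $p$, all new maximal pieces have size at least $2^j$, so they are already stored.

If $p$ reaches $0$, then $g=0$ and the tail is well-matched. We remove the segment and append its tail to the preceding tail, or to $d$. This adds no unmatched return there.

Finally, if $u'\ne\eps$, we open a new segment $u'$ with empty tail and compute the sketches of all its pieces from the buffer.

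\emph{Output.} Process the incomplete current block on a copy of the memory. Start with $\beta=\eps$ and go through the tails and maximal pieces from right to left. At a tail $v$, replace $\beta$ by $\tilde v\beta$. At a piece $u$, replace $\beta$ by $\red(u,\beta)$. At all times $\beta$ is $\simeq$-equivalent to the suffix of the input passed so far. In the end, $\beta$ and the $\sim$-class of $d$ give the answer.

\emph{Space.} A segment of age $a$ stores $O(\log m)$ maximal pieces and at most $\sum_{2^j\ge a}m/2^j\le2m/a$ other pieces. Different segments have different ages. So there are $O(m\log m)$ sketches, each of $\polylog(n)$ bits.

It remains to bound the traces. Let $s_i$ belong to block $t_i$. Let $\tau_i$ be the last block in which an unmatched return was appended to its tail, with $\tau_i=t_i$ if there is none. The values $p$ and $g$ of $s_i$ have not changed since then. Let $2^j$ be the least power of two that is at least $\tau_i-t_i+1$, the age at that time. If $2^j$ divides $p$, then the piece of size $2^j$ ending with $a_p$ was stored at that time. If not, the last maximal piece has size less than $2^j$. In both cases (I2) gives
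\[
g<2^j<2(\tau_i-t_i+1).
\]
Returns are appended only to the last segment, so $\tau_i\le t_{i+1}$ for $i<k$. Hence $\sum_i(\tau_i-t_i)\le m$, and all traces together have length $O(m)$. The total space is $\Ot(\sqrt n)$.

\emph{Suffixes.} For (b), each sketch also contains the \Suffix{} message. We also store $\sigma(d)$, and $\sigma(v)$ for each tail $v$. By polynomial growth this takes $O(m\log n)$ bits. If a protocol error produces a word outside $S_L$, the algorithm enters a failure state.

When a return or a well-matched word $z$ is appended to $v$, the word $\sigma(vz)$ is determined by $\sigma(v)$, $\sigma(z)$, and the letter $z$ or its type. These data are available both for factors of the buffer and for tails of removed segments. The same applies to $d$. When a piece $u$ is absorbed, we need the $\sim$-classes of the descending words $\last_\ell(u)\,v$. A fixed finite set of words $\delta$ separates the $\sim$-classes on $D$. So it suffices to test $\last_\ell(u)\,\tilde v\delta\in L$ for these $\delta$, using the \Suffix{} message.

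A non-empty suffix of the input starts in $d$, in a tail, or in a maximal piece, and the stored lengths tell us where. The output procedure provides a word $\beta$ that is $\simeq$-equivalent to the input after that factor. For $d$ or a tail, the answer follows from $\beta$ and the stored $\sigma$-word. For a piece, we use its \Suffix{} message.

\emph{Error.} Fix the input, and in (b) also $\ell$. In an error-free execution, Bob's side of a protocol is evaluated $O(t^2)$ times on sketches from block $t$. The inputs of these evaluations do not depend on the random strings. If all of them succeed, the actual execution is the error-free one. So the error probability is at most $\sum_tO(t^2)/(Ct^4)\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
If there is an index pattern, apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:lower}. Otherwise \Reduce{} is easy by Proposition~\ref{prop:protocols}, and Proposition~\ref{prop:algorithm}(a) bounds $R_L$. To bound $C_L$, Alice writes her word as $du$ with $d\in D$ and $u\in U\cup\{\eps\}$. She sends the $\sim$-class of $d$ and, if $u\neq\eps$, the \Reduce{} message for $u$.
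\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The growth of the context-free language $S_L$ is polynomial or exponential. So if one of the three conditions fails, the lower bounds follow from Propositions~\ref{prop:lower} and~\ref{prop:growth} and Lemma~\ref{lem:lower}.

Otherwise Proposition~\ref{prop:algorithm}(b) applies, and we use a standard restarting argument. We run an old and a young copy of that algorithm, and both receive each arriving letter. We also store the length of the window and the lengths of both inputs. Initially and after each operation, we check whether the window is as long as the input of the young copy. If so, the young copy replaces the old one and a fresh young copy is started.

Then the young input is always a suffix of the window, and the window is a suffix of the old input. Hence the old copy can answer the query. It has read at most $n$ letters when it becomes old, and it reads at most $n$ more before it is replaced. The restarts do not depend on random choices. Therefore $\Fr_L(n)\le\Vr_L(n)=\Ot(\sqrt n)$.
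\end{proof}

\section{Dichotomy for synchronous relations}\label{sec:dichotomy}

It remains to prove the upper bound of Theorem~\ref{thm:comm}. Fix a morphism $\eta\colon(A\times B)^*\to M$ without an index pattern.

The plan is as follows. Alice replaces her word by the least word that behaves in the same way. Bob tries to predict its factors from his own input. If he fails in only a few places, check symbols let him narrow these places down. If he fails in many places, then the product contains factors that erase information, and it suffices to compute in smaller quotients.

\paragraph{Chains.}
Let $X_h$ be the sets from Theorem~\ref{thm:simon} for $\rho$. We show by induction on $h$ that computing $\eta(x,y)$ is easy for $x\in X_h$. This is trivial for $h=0$. Assume it for $X_h$, and call the protocol the \emph{link protocol}. Two runs of it handle $X_hX_h$, and Alice can say which set of a finite union contains $x$. So it remains to handle $Z^+$, where $Z=X_h\cap\rho^{-1}(E)$ for a fixed non-empty $E\subseteq M$ with $EE=E$. Note that $E$ is a semigroup. Put $E^1=E\cup\{1\}$.

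A \emph{chain} is a non-empty sequence of words from $Z$, its \emph{links}. A \emph{subchain} is a non-empty contiguous subsequence. The length of a chain and its images under $\rho$ and $\eta$ refer to the concatenation of the links. Thus every chain $x$ has $\rho(x)=E$.

Encode a chain as a word over $A\times\{0,1\}$ by marking the last letter of each link. Order chains of equal length lexicographically by these encodings. Replacing a subchain by a smaller chain of the same length gives a smaller chain.

\begin{proposition}\label{prop:chain}
For every congruence $\theta$ on $E$, it is easy to compute the $\theta$-class of $\eta(x,y)$ when Alice holds a chain $x$.
\end{proposition}

Taking equality for $\theta$ completes the induction on $h$, and with it the proof of Theorem~\ref{thm:comm}. We prove the proposition by induction on the number of $\theta$-classes. The case of one class is trivial. Now fix $\theta$, and assume the statement for all congruences $\theta'\supsetneq\theta$.

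\paragraph{Lossy elements.}
For $t\in E$ we define a relation $\theta_t$ on $E$. Let $s\mathrel{\theta_t}s'$ if
\[
tgsa\mathrel\theta tgs'a\quad\text{and}\quad asgt\mathrel\theta as'gt\qquad\text{for all }g\in E^1,\ a\in E .
\]
This is an equivalence relation containing $\theta$. It is a congruence, because a factor on either side of $s$ and $s'$ can be merged into $g$ or $a$. Call $t$ \emph{lossy} if $\theta_t\ne\theta$. If $t'\in E^1tE^1$, then $\theta_t\subseteq\theta_{t'}$. Hence a product with a lossy factor is lossy.

\begin{lemma}\label{lem:lossy}
Let $s,t,s',t'\in E$ be lossy. Suppose that $s\mathrel{\theta'}s'$ and $t\mathrel{\theta'}t'$ for all congruences $\theta'\supsetneq\theta$. Then $astb\mathrel\theta as't'b$ for all $a,b\in E$.
\end{lemma}

\begin{proof}
As $t$ is lossy, we have $s\mathrel{\theta_t}s'$, and so $ast\mathrel\theta as't$. As $s'$ is lossy, we have $t\mathrel{\theta_{s'}}t'$, and so $s'tb\mathrel\theta s't'b$. Hence $astb\mathrel\theta as'tb\mathrel\theta as't'b$.
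\end{proof}

The next lemma is where we use the absence of index patterns.

\begin{lemma}\label{lem:exchange}
Let $w,w'$ be chains of equal length, and let $\eta(w,v)=\eta(w',v)=e$ be idempotent for some $v$. Then $\eta(w,z)\mathrel{\theta_e}\eta(w',z)$ for all $z\in B^{|w|}$.
\end{lemma}

\begin{proof}
Let $g\in E^1$ and $a\in E$. We show that $eg\,\eta(w,z)\,a=eg\,\eta(w',z)\,a$. The other condition is symmetric. Since $eg=e(eg)$, we may assume $g\in E$. Write $a=s_1fs_2$ as in \eqref{eq:split}.

Put $x_0=www$, $x_1=ww'w$ and $y=vvv$. Then $\eta(x_0,y)=\eta(x_1,y)=e$. Since $\rho(x_0)=\rho(x_1)=E$, there are $y_0,y_1$ with $\eta(x_0,y_0)=\eta(x_1,y_1)=f$. Since $\rho(w)=E$, there are $z_1,z_2$ with $\eta(w,z_1)=g$ and $\eta(w,z_2)=s_1$. The words $x_0,x_1,y,y_0,y_1$ and $z_1zz_2$ do not form an index pattern, so
\[
e\,g\,\eta(w,z)\,s_1f=e\,g\,\eta(w',z)\,s_1f .
\]
Now multiply by $s_2$ on the right.
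\end{proof}

\paragraph{Predictable subchains.}
Two chains $x,x'$ of equal length are \emph{interchangeable} if $\eta(x,z)\mathrel\theta\eta(x',z)$ for all $z$. A chain is \emph{reduced} if it is not interchangeable with a smaller one.

Fix a chain $x$ and a word $y\in B^{|x|}$. For a subchain $u$, let $y[u]$ be the factor of $y$ at the positions of $u$, and let $\val(u)=\eta(u,y[u])$. For each $s\in E$, consider the least chain $u'$ of length $|u|$ with $\eta(u',y[u])=s$, if there is one. These at most $|E|$ chains are the \emph{candidates} for $u$. Bob can list them as soon as he knows where $u$ starts and ends. Call $u$ \emph{predictable} if it is one of its candidates. Let $K$ be a Ramsey constant of $E$.

\begin{lemma}\label{lem:predict}
Let $x$ be reduced. If a subchain $u$ of $x$ contains $K$ pairwise disjoint unpredictable subchains, then $\val(u)$ is lossy.
\end{lemma}

\begin{proof}
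Cut $u$ into $K$ consecutive subchains, each containing an unpredictable one. By the choice of $K$, some consecutive ones among them form a subchain $w$ such that $e=\val(w)$ is idempotent.

Take an unpredictable subchain of $w$ and replace it by its candidate with the same value. This candidate is strictly smaller. We obtain a chain $w'<w$ with $\eta(w',y[w])=e$. If $e$ were not lossy, then $w$ and $w'$ would be interchangeable by Lemma~\ref{lem:exchange}. Replacing $w$ by $w'$ in $x$ would then give a smaller chain interchangeable with $x$, which is impossible. So $e$ is lossy, and therefore so is $\val(u)\in E^1eE^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
The first and last link of the chain are handled by the link protocol, after Alice has sent their lengths. If there are at most two links, we are done. Otherwise Bob learns their values $a,b\in E$. Alice replaces the rest of the chain by the reduced chain that is interchangeable with it. From now on, $x$ denotes this reduced chain and $y$ the corresponding part of Bob's word. He needs the $\theta$-class of $a\,\val(x)\,b$.

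\emph{The message.} Let $x$ have $k$ links. For $0\le j\le\lceil\log_2k\rceil$, group the links from left to right into subchains of $2^j$ links, the last of which may be shorter. These are the \emph{nodes of level $j$}. The top level has the single node $x$. Each node of level $j>0$ consists of one or two \emph{children} of level $j-1$. The \emph{record} of a node $u$ contains
\begin{itemize}
\item its length and the fingerprint of its encoding,
\item for each congruence $\theta'\supsetneq\theta$, Alice's message on $u$ in the protocol for $\theta'$, and
\item on level $0$, her message on $u$ in the link protocol.
\end{itemize}
Each of these protocols, and the fingerprint, uses one random string for all nodes. So Bob can compute the record of any node that he knows. We pad all records to a common length $r=\polylog(n)$ with $2^r>n$. Alice sends $k$ and, for each level, $4K$ check symbols for the sequence of records on that level. The message and the random strings have $\polylog(n)$ bits.

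There are $O(n)$ nodes. The nodes $u$, the words $y[u]$ and the candidates do not depend on the random strings. We choose the errors of the subprotocols and fingerprints so small that, with probability at least $2/3$, the following holds: $a$ and $b$ are correct, all subprotocols are correct on all pairs $(u,y[u])$ to which they apply, and no node has the same fingerprint as one of its candidates that differs from it. We assume this from now on.

\emph{Decoding.} Bob works from the top level downwards. When he enters a level, at most $4K$ of its nodes are \emph{open}, and he knows all other nodes completely, including their division into links. At the top, the single node is open.

He computes the records of the known nodes and recovers those of the open nodes from the check symbols. This gives him all lengths on the level, and hence all positions. He then compares the fingerprint of each open node with those of its candidates. If one matches, he has identified the node, and it is no longer open. All nodes that remain open are unpredictable. There are three cases.

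\begin{enumerate}
\item The level is $0$. Bob computes the value of each known link directly, and that of each open link by the link protocol. Their product is $\val(x)$.

\item The level is positive and fewer than $2K$ nodes remain open. Bob declares their children open and moves down one level. He knows the children of all other nodes, so the invariant holds.

\item The level is positive and at least $2K$ nodes remain open. Bob cuts $x=x'x''$ at a node boundary so that each part contains at least $K$ open nodes. By Lemma~\ref{lem:predict}, both $s=\val(x')$ and $t=\val(x'')$ are lossy. For every $\theta'\supsetneq\theta$, the records give him the $\theta'$-class of the value of each node, and hence the $\theta'$-classes of $s$ and $t$. He picks any lossy elements $s',t'$ that lie in the same classes as $s,t$ for all $\theta'\supsetneq\theta$. Such elements exist, since $s,t$ qualify. He outputs the $\theta$-class of $as't'b$, which is correct by Lemma~\ref{lem:lossy}.\qedhere
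\end{enumerate}
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:growth}}\label{app:growth}

We use the connection between shattered sets and one-way communication \cite{KNR99}. The additional difficulty is that Bob needs arbitrarily long distinguishing words.

Write $d\sim_jd'$ if $d\beta\in L\Leftrightarrow d'\beta\in L$ for all $\beta$ with $|\beta|\ge j$. Then $\sim_0$ is $\sim$, and the relations become coarser as $j$ grows. On $D$ they have finite index, so they are constant on $D$ from some $j=J$ on. Define $\sigma_j$ like $\sigma$, using $\sim_j$. Let $g_j(n)$ be the number of words $\sigma_j(d)$ with $d\in D$ and $|d|\le n$. By assumption $g_0(n)=2^{\Omega(n)}$.

We claim that $g_j(n)=O(g_{j+1}(n)^2)$. Note that $d\sim_{j+1}d'$ implies $dz\sim_jd'z$ for every $z\ne\eps$. A non-empty word $d\in D$ has one of two forms.
\begin{itemize}
\item $d=d_1a$, where $d_1\in D$ and $a$ is an internal letter or a return. Then $\sigma_{j+1}(d_1)$ and $a$ determine $\sigma_j(d)$.
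\item $d=d_1cwr$, where $d_1\in D$, $c\in\Sigma_c$, $w\in W$ and $r\in\Sigma_r$. The $\sim_j$-classes of the suffixes that start in $d_1c$ are determined by $\sigma_{j+1}(d_1)$ and the type of $cwr$. Those of the other suffixes are determined by $\sigma_{j+1}(w)$ and $r$.
\end{itemize}
This proves the claim. Applying it $J$ times gives $g_J(n)=2^{\Omega(n)}$.

For $\beta\in\Sigma^*$ let $P(\beta)=\{d\in D\mid d\beta\in L\}$. There are finitely many such sets. Call one \emph{frequent} if it equals $P(\beta)$ for infinitely many $\beta$. Two descending words that are not $\sim_J$-equivalent are separated by arbitrarily long words, and hence by a frequent set. So $\sigma_J(d)$ is determined by the vectors $\chi_P(d)\in\{0,1\}^{|d|}$ for frequent $P$, where bit $\ell$ says whether $\last_\ell(d)\in P$.

For every large $n$ there are therefore a frequent $P$ and a length $N\le n$ such that the descending words of length $N$ give $2^{\Omega(n)}$ vectors $\chi_P(d)$. Given $k$, the Sauer--Shelah lemma with a suitable $n=O(k)$ yields positions $\ell_1,\dots,\ell_k$ with the following property. For all bits $b_1,\dots,b_k$ there is a word $\alpha\in D$ of length $N$ such that
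\[
\last_{\ell_i}(\alpha)\in P\iff b_i=1\qquad\text{for all } i .
\]
This $\alpha$ is Alice's word, and Bob takes $\ell=\ell_i$.

For each $d\in D$, the language $\{\beta\mid d\beta\in L\}$ is a VPL, obtained by changing the initial state. So $\{\beta\mid P(\beta)=P\}$ is a finite Boolean combination of VPLs, and hence context-free. It is infinite, so by Parikh's theorem \cite{Par66} its set of lengths contains an infinite arithmetic progression. We fix one progression for each of the finitely many frequent sets, all with the same difference $c$. Bob chooses $\beta_1,\beta_2,\dots$ with $P(\beta_j)=P$ and with these lengths. Then $\last_\ell(\alpha)\beta_j\in L$ if and only if $b_i=1$. \qed

\section{Proof of Proposition~\ref{prop:decide}}\label{app:decide}

\emph{Computing $\eta_L$.} Take a deterministic VPA for $L$. By saturation, compute the state maps induced by well-matched words and those induced by the other ascending words, each with a witness. To compare two witnesses $z,z'$ of the same kind, add a new internal letter that acts like $z$ in one copy of the VPA and like $z'$ in another. Require this letter to occur exactly once, and to be the last letter if $z,z'\notin W$. Then $z\equiv z'$ if and only if the two VPAs are equivalent. This yields $T$, $\eta_L$ and $\rho$.

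\emph{Index patterns and growth.} The tuples
\[
\bigl(\eta(x_0,y),\ \eta(x_1,y),\ \eta(x_0,y_0),\ \eta(x_1,y_1),\ \eta(x_0,z),\ \eta(x_1,z)\bigr),
\]
taken over non-empty words of equal length, form the subsemigroup of $M^6$ generated by the tuples for single letters. We compute it and inspect its elements. The growth of $S_L$ is decidable because $S_L$ is effectively context-free.

\emph{Critical tuples.} Fix an idempotent $E$ in the image of $\rho$. The set $U_E=\{u\in U\mid\rho(u)=E\}$ is a VPL. Indeed, a VPA can keep in its state the last pending call, the type of the word after it, and the $\rho$-value of the earlier frames, and push these data at each call. So the set of suffixes of $U_E$ is also a VPL.

Let $G$ be the regular language of all words $m(\eps)\beta'$ with $m\in E$, where $m(\eps)\in W$ or $\beta'=\eps$. By Lemma~\ref{lem:basic}(a) and (b), the words $x\beta$ with $x\in U_E$ and $\beta\in\Sigma^*$ have exactly the same $\simeq$-classes as the words of $G$. So there is a critical tuple with image $E$ if and only if there are suffixes $p_0,p_1$ of words in $U_E$ and a word $\beta\in G$ such that
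\[
p_0\beta\in L,\qquad p_1\beta\notin L,\qquad |p_0|=|p_1| .
\]

A nondeterministic pushdown automaton can guess $p_0,p_1,\beta$ and verify all conditions except the last. For each $p_i$ it simulates the product of the VPAs for $L$ and for the suffixes of $U_E$. It first handles the descending parts of $p_0$ and $p_1$, one after the other, which leaves the stack empty. Each frame leaves exactly one stack symbol. So it can simulate one frame of each word in turn and push the two symbols as a pair. The last frames are aligned, and the shorter stack is padded at the bottom with empty-stack markers. Finally it simulates both runs on $\beta$ in parallel.

Let this automaton output a letter $0$ for each letter of $p_0$ and a letter $1$ for each letter of $p_1$. By Parikh's theorem, the set of possible pairs $(|p_0|,|p_1|)$ is effectively semilinear. So we can decide whether it meets the diagonal. \qed

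\end{document}
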